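\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[Random walks on a point process by averaging]
{Recurrence and transience on a random point process by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\varphipa}{\varphi_{{\rm p},\alpha}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caputo, Faggionato and
Gaudilli\`ere on the recurrence and transience of long--range random
walks on a point process. Transience is obtained by telescoping the
averages of a test function over growing balls. This requires no
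fluxes, no estimates on Voronoi cells and no knowledge of lattice
walks, and it works under weaker assumptions on the void
probabilities. We also prove their lower bounds on effective
resistances in dimensions one and two by a single argument, assuming
only a second moment.

\bigskip

\noindent {\em MSC-class:} 60K37; 60G55; 60J45
\end{abstract}

\maketitle

\section{Introduction and results}

Let $S\subset\bbR^d$, $d\geq1$, be a realization of a simple point
process with law $\bbP$, and let $\varphi:(0,\infty)\to(0,1]$ be
measurable. The random walk $(S,\varphi)$ is the Markov chain on $S$
with transition probabilities
$$
p(u,v)=\frac{\varphi(|u-v|)}{w_S(u)}\quad(v\neq u)\,,\qquad
w_S(u):=\sum_{v\in S\setminus\{u\}}\varphi(|u-v|)\,.
$$
As in \cite{CFG}, it is assumed throughout that the walk is well
defined, that is, $\bbP$--a.s.\ $0<w_S(u)<\infty$ for all $u\in S$.
The basic examples of jump rates are
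$\varphipa(t):=1\wedge t^{-d-\alpha}$ and $\exp(-t^\beta)$, with
$\alpha,\beta>0$.

The main theorem of Caputo, Faggionato and Gaudilli\`ere
\cite[Theorem 1.2]{CFG} says that $(S,\varphi)$ inherits transience
from the lattice if large holes in $S$ are unlikely, and inherits
recurrence if large clumps are unlikely. Neither stationarity nor
independence is assumed. Our aim is to give a simpler proof of this
theorem. A second aim is to simplify the proof of the resistance bounds
that accompany it.

We write $S(\Lambda)$ for the cardinality of $S\cap\Lambda$, $B_{x,t}$
for the open Euclidean ball with center $x$ and radius $t$, and
$Q_{x,t}:=x+[-t/2,t/2]^d$. For $x\in\bbR^d$, $[x]$ is the point of
$\bbZ^d$ such that $x\in[x]+[-1/2,1/2)^d$. The letters $c,C$ stand for
positive finite constants, which may change from line to line.

\subsection{Random resistor networks}
Regard $S$ as a network with conductance $\varphi(|u-v|)$ between $u$
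and $v$. The energy of $h:S\to\bbR$ is
$$
\cE(h):=\frac12\sum_{u\neq v}\varphi(|u-v|)\bigl(h(u)-h(v)\bigr)^2\,.
$$
The one result we take from the theory of networks is the Dirichlet
principle. The effective resistance $R(o)$ between $o\in S$ and infinity
satisfies
\begin{equation}\label{dir}
R(o)^{-1}=\inf\bigl\{\cE(h):\ h\text{ finitely supported},\ h(o)=1\bigr\}\,,
\end{equation}
and the walk is transient if and only if $R(o)<\infty$ for some, and
then for every, $o\in S$. This holds on any countable connected network
with finite total conductance at each node; see \cite[Chapter 2]{LP} or
\cite[Theorem 2.12]{W}. Thus, to prove transience it is enough to find
$o\in S$ and $K<\infty$ such that
\begin{equation}\label{crit}
|h(o)|\leq K\,\cE(h)^{1/2}\qquad\text{for all finitely supported }h\,.
\end{equation}
For $o\in S_n:=S\cap[-n,n]^d$, the resistance $R_n(o)$ between $o$ and
$S\setminus S_n$ is given by \eqref{dir} with $h$ required to vanish
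outside $S_n$.

\subsection{General results}
Holes in $S$ are measured by the non--increasing function
$$
\psi(t):=\sup_{x\in\bbZ^d}\bbP\bigl(S(B_{x,t})=0\bigr)\,,\qquad t>0\,.
$$

\begin{Th}\label{main}
\leavevmode

\smallskip\noindent
{\rm(i)} Assume that $\varphi(t)\geq c\,\varphipa(t)$ and
$\psi(t)\leq C\,t^{-\gamma}$ for all $t>0$. Then $(S,\varphi)$ is
$\bbP$--a.s.\ transient in each of the following cases:
\begin{itemize}
\item[(a)] $d\geq3$, $\alpha>0$ and $\gamma>2d+\alpha$;
\item[(b)] $d\geq1$, $0<\alpha<d$ and $\gamma>0$.
\end{itemize}

\smallskip\noindent
{\rm(ii)} Assume that $d\geq3$ and
$\int_0^\infty e^{at^\beta}\psi(t)\,dt<\infty$ for some $a,\beta>0$.
If $\varphi(t)\geq c\,e^{-\delta t^\beta}$ for all $t>0$, with
$0<\delta<2^{-\beta}a$, then $(S,\varphi)$ is $\bbP$--a.s.\ transient.

\smallskip\noindent
{\rm(iii)} Assume that $d\geq1$ and
$\sup_{x\in\bbZ^d}\bbE[S(Q_{x,1})^2]<\infty$. If the walk on $\bbZ^d$
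with conductances
$$
\varphi_0(x,y):=\sup\bigl\{\varphi(|u-v|):\ u\in Q_{x,1},\ v\in Q_{y,1},\
u\neq v\bigr\}\,,\qquad x\neq y\,,
$$
is well defined and recurrent, then $(S,\varphi)$ is $\bbP$--a.s.\
recurrent.
\end{Th}

This contains \cite[Theorem 1.2]{CFG}, where part (i) requires
$\gamma>3d+\alpha$ in both cases and part (ii) is stated for some
$\delta=\delta(a,\beta)>0$. (We follow the numbering of the arXiv version
of \cite{CFG}.) The applications given there to Poisson processes,
percolation clusters and determinantal processes are therefore
unchanged.

In \cite{CFG}, transience is proved by taking a finite energy flux on
$\bbZ^d$ and moving it to $S$ with the nearest point map. For $d\leq2$
that flux comes from harmonic analysis, or from a construction based on
renewal theory. Its energy on $S$ involves the number of lattice points
in each Voronoi cell. This number is controlled by a geometric lemma and
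then separated from the edge resistances by H\"older's inequality, with
an optimized exponent.

The proof in Section \ref{gen} has none of these steps. To obtain
\eqref{crit} we form averages $m_0,m_1,\dots$ of $h$, with $m_0=h(o)$
and $m_n\to0$, and bound each increment by the Cauchy--Schwarz
inequality. For $\alpha<d$ we average over the points of $S$ in a ball,
and only their number matters. For $d\geq3$ we average over the point of
$S$ nearest to a uniform point $x$ of a ball. The main observation is
that, if $x$ is given the weight $(1+\operatorname{dist}(x,S))^{-s}$
with $s>d$, then {\em every Voronoi cell has bounded mass, whatever $S$
is}. So the size and shape of the cells never have to be estimated.

Several ingredients come from earlier work. The nearest point map is
that of \cite{CFG}. Averaging along a ray of random direction is the
idea of a classical proof that $\bbZ^3$ is transient; see
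\cite[Chapter 2]{LP}, and \cite{L} for the flux criterion behind it.
Lemma \ref{count} is the dual form, for an arbitrary set of points, of
the flux between dyadic boxes used on $\bbZ^d$ by B\"aumler
\cite[Theorem 1.1]{B}; see also \cite{DMR}. Part (iii) already had a
short proof, and we only condense the first moment argument of
\cite{CFG}, which also appears in \cite[Theorem 1.3]{B}. Related
transience results for Delaunay and Gabriel graphs were proved by
Rousselle \cite{R}, by comparison with percolation under a finite range
of dependence.

\subsection{Bounds on finite volume effective resistances}
Set $f_0:=0$ and, for $n\geq1$,
\begin{equation}\label{deff}
\sigma_n:=\sum_{j=1}^n j^{1-\alpha}\,,\qquad
b_n:=\frac1{n^{d-1}\sigma_n}\,,\qquad f_n:=\sum_{k=1}^n b_k\,.
\end{equation}
Up to constant factors, as $n\to\infty$,
$$
d=1:\ \ f_n\asymp
\begin{cases}
\log n&\alpha=1\,,\\ n^{\alpha-1}&1<\alpha<2\,,\\
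n/\log n&\alpha=2\,,\\ n&\alpha>2\,,
\end{cases}
\qquad
d=2:\ \ f_n\asymp
\begin{cases}
\log\log n&\alpha=2\,,\\ \log n&\alpha>2\,.
\end{cases}
$$

\begin{Th}\label{res}
Let $d\in\{1,2\}$, $\alpha\geq d$ and $\varphi\leq C\varphipa$. Assume
that, for some $L\in\bbN$, the field $(S(Q_{Lx,L}))_{x\in\bbZ^d}$ is
stochastically dominated by independent variables $\Gamma_x\geq0$ with
$\sup_x\bbE[\Gamma_x^2]<\infty$. Then, $\bbP$--a.s., for each $o\in S$
there is $c>0$ such that $R_n(o)\geq c\,f_n$ for all $n\geq1$ with
$o\in S_n$.
\end{Th}

These are the bounds of \cite[Theorems 1.5 and 1.6]{CFG}. There they are
proved by two different methods, for i.i.d.\ $\Gamma_x$ with an
exponential moment if $d=1$ and a fourth moment if $d=2$. Our trial
function is essentially the one used in \cite{CFG} for $d=1$, and
suggested there for $d=2$ under a fifth moment condition. The
simplification is to apply Chebyshev's inequality to its total energy
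rather than control the summands. This is done in Section \ref{lower},
which is independent of Section \ref{gen}.

\section{Recurrence and transience by averaging}\label{gen}

For $S\neq\emptyset$ and $x\in\bbR^d$, let $\pi(x)$ be the point of $S$
nearest to $x$, with ties broken lexicographically, and put
$$
D(x):=1+|x-\pi(x)|\,.
$$
If $S=\emptyset$, put $D\equiv\infty$. We denote by $\|\cdot\|_2$ the
norm of $\ell^2(S)$.

\begin{Le}\label{ray}
Let $d\geq3$, and let $\rho:(0,\infty)\to[1,\infty)$ be a
non--decreasing function with $\varphi\geq1/\rho$. If, for some $s>d$,
\begin{equation}\label{mom}
\sup_{x\in\bbR^d}\bbE\bigl[D(x)^s\rho(2D(x))\bigr]<\infty\,,
\end{equation}
then $(S,\varphi)$ is $\bbP$--a.s.\ transient.
\end{Le}

\begin{proof}
Let $U$ be uniform in the unit ball, and write $\langle\cdot\rangle$ for
the average over $U$ with $S$ fixed. For $n\geq1$ set
$$
\eta_n:=n^{-d/2}\av{D(nU)^s\rho(2D(nU))}^{1/2}\,.
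$$
By \eqref{mom} and Jensen's inequality, $\bbE[\eta_n]\leq Cn^{-d/2}$.
Since $d\geq3$, we have $\sum_n\eta_n<\infty$ almost surely. Fix such an
$S$.

On the cell $\{x:\pi(x)=u\}$ we have $D(x)=1+|x-u|$. Hence, for any
$F:S\to\bbR$,
\begin{equation}\label{cell}
\int_{\bbR^d}\frac{F(\pi(x))^2}{D(x)^s}\,dx
\leq\sum_{u\in S}F(u)^2\int_{\bbR^d}\frac{dx}{(1+|x-u|)^s}
=C\,\|F\|_2^2\,.
\end{equation}
The density of $nU$ is at most $Cn^{-d}$, so \eqref{cell} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{sample}
\av{\rho(2D(nU))^{1/2}\,|F(\pi(nU))|}\leq C\,\eta_n\|F\|_2\,.
\end{equation}

Now let $h$ be finitely supported, and set $m_n:=\av{h(\pi(nU))}$. Then
$m_0=h(\pi(0))$, and $m_n\to0$ by \eqref{sample} with $F=h$. To bound
the increments, define
$$
G(u):=\Bigl(\sum_{v\neq u}\varphi(|u-v|)\bigl(h(u)-h(v)\bigr)^2\Bigr)^{1/2}\,,
\qquad\text{so that }\ \|G\|_2^2=2\cE(h)\,.
$$
If $|x-y|\leq1$, then $|y-\pi(y)|\leq|y-\pi(x)|\leq D(x)$. Therefore
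$|\pi(x)-\pi(y)|\leq2D(x)$, and
$$
|h(\pi(x))-h(\pi(y))|\leq\rho(2D(x))^{1/2}\,G(\pi(x))\,.
$$
Take $x=nU$ and $y=(n-1)U$, and apply \eqref{sample} with $F=G$. We get
$|m_n-m_{n-1}|\leq C\eta_n\cE(h)^{1/2}$. Summing over $n\geq1$,
$$
|h(\pi(0))|\leq C\Bigl(\sum_{n\geq1}\eta_n\Bigr)\cE(h)^{1/2}\,,
$$
which is \eqref{crit}.
\end{proof}

The second criterion is deterministic and holds in every dimension.

\begin{Le}\label{count}
Let $\varphi\geq c\,\varphipa$ and $\kappa>(d+\alpha)/2$. If
$S(B_{0,2^k})\geq2^{\kappa k}$ for all large $k$, then $(S,\varphi)$ is
transient.
\end{Le}

\begin{proof}
Fix $o\in S$, and set $A_0:=\{o\}$ and $A_k:=S\cap B_{o,2^k}$ for
$k\geq1$. Then $|A_k|\geq c\,2^{\kappa k}$ for all $k\geq0$, with $c$
depending on $S$ and $o$. For $h$ finitely supported, let $m_k$ be the
mean of $h$ over $A_k$, so that $m_0=h(o)$ and $m_k\to0$. Any two
distinct points of $A_{k+1}$ are joined by a conductance of at least
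$c\,2^{-k(d+\alpha)}$. By the Cauchy--Schwarz inequality,
$$
(m_k-m_{k+1})^2\leq\frac1{|A_k||A_{k+1}|}
\sum_{u\in A_k}\sum_{v\in A_{k+1}}\bigl(h(u)-h(v)\bigr)^2
\leq C\,2^{k(d+\alpha-2\kappa)}\,\cE(h)\,.
$$
Taking square roots and summing over $k$ gives \eqref{crit}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $D(x)\geq t+1+\sqrt d$, then the ball $B_{[x],t}$ contains no point
of $S$. Thus
\begin{equation}\label{tail}
\bbP\bigl(D(x)\geq t+1+\sqrt d\,\bigr)\leq\psi(t)\,,\qquad
x\in\bbR^d,\ t>0\,.
\end{equation}

\smallskip\noindent
{\em Part (i), case (a).} By \eqref{tail}, each moment of $D(x)$ of
order less than $\gamma$ is bounded uniformly in $x$. So Lemma \ref{ray}
applies with $\rho(t)=C(1+t)^{d+\alpha}$ and any
$s\in(d,\gamma-d-\alpha)$.

\smallskip\noindent
{\em Part (i), case (b).} Choose $\kappa$ and $\varepsilon>0$ with
$(d+\alpha)/2<\kappa<d(1-\varepsilon)$. For large $k$, the ball
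$B_{0,2^k}$ contains at least $2\cdot2^{\kappa k}$ disjoint balls of
radius $2^{\varepsilon k}$ centered in $\bbZ^d$. If
$S(B_{0,2^k})<2^{\kappa k}$, then more than half of them are empty. By
Markov's inequality this has probability at most
$2\psi(2^{\varepsilon k})$, which is summable in $k$. The Borel--Cantelli
lemma and Lemma \ref{count} give transience.

\smallskip\noindent
{\em Part (ii).} Since $\psi$ is non--increasing, for $t\geq1$ we have
$$
e^{a(t-1)^\beta}\psi(t)\leq\int_{t-1}^te^{ar^\beta}\psi(r)\,dr\leq C\,.
$$
By \eqref{tail}, $\sup_x\bbE[\exp(a'D(x)^\beta)]<\infty$ for every
$a'<a$. As $2^\beta\delta<a$, Lemma \ref{ray} applies with
$\rho(t)=Ce^{\delta t^\beta}$ and $s=d+1$.

\smallskip\noindent
{\em Part (iii).} Let $\cE_0$ be the energy of the network
$(\bbZ^d,\varphi_0)$, and fix $z\in\bbZ^d$. By recurrence and
\eqref{dir}, there are finitely supported $g_j:\bbZ^d\to\bbR$ with
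$g_j(z)=1$ and $\cE_0(g_j)\to0$. The functions $h_j(u):=g_j([u])$ are
finitely supported on $S$, and
$$
\bbE[\cE(h_j)]\leq\frac12\sum_{x\neq y}
\bbE\bigl[S(Q_{x,1})S(Q_{y,1})\bigr]\varphi_0(x,y)
\bigl(g_j(x)-g_j(y)\bigr)^2\leq C\,\cE_0(g_j)\,.
$$
Hence $\inf_j\cE(h_j)=0$ almost surely, so that $R(o)=\infty$ for every
$o\in S$ with $[o]=z$. There are countably many $z$, and recurrence
follows. \qed

\section{Lower bounds on the effective resistance}\label{lower}

Let $\|\cdot\|$ denote the maximum norm on $\bbR^d$. With the notation
of \eqref{deff}, set
$$
q_{xy}:=\frac{(f_{\|x\|}-f_{\|y\|})^2}{\|x-y\|^{d+\alpha}}\,,\qquad
x\neq y\in\bbZ^d\,.
$$
Let $\Pi_n$ be the set of pairs $\{x,y\}$ with $\|x\|<n$ and
$\|x\|<\|y\|$. The sequence $b_n$ is non--increasing, so $f_n$ is
subadditive and its increments are at most $b_1=1$.

\begin{Le}\label{det}
For all $x\in\bbZ^d$ and $n\geq1$,
$$
\sum_{y\neq x}q_{xy}\leq C\,,\qquad
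\sum_{\{x,y\}\in\Pi_n}q_{xy}\leq C f_n\,.
$$
\end{Le}

\begin{proof}
For $i\geq0$ let $T_i:=\sum_{k\geq1}k^{-1-\alpha}(f_{i+k}-f_i)^2$. There
are at most $Ck^{d-1}$ sites $y$ with $\|y-x\|=k$, and their norms
differ from $\|x\|$ by at most $k$. Hence
$$
\sum_{y\neq x}q_{xy}\leq CT_0\,,\qquad
\sum_{y:\,\|y\|>\|x\|}q_{xy}\leq CT_{\|x\|}\,,
$$
where the first bound uses subadditivity. At most $C(i+1)^{d-1}$ sites
have norm $i$, so both claims follow from
\begin{equation}\label{Ti}
T_i\leq C\,(i+1)^{1-d}\,b_{i+1}\,.
\end{equation}

To prove \eqref{Ti} we argue as for Hardy's inequality. By the
Cauchy--Schwarz inequality,
$(f_{i+k}-f_i)^2\leq2\sqrt k\,\sum_{j=1}^k\sqrt j\,b_{i+j}^2$.
Exchanging the sums over $j$ and $k$ gives
$$
T_i\leq C\sum_{j\geq1}j^{1-\alpha}\,b_{i+j}^2\,.
$$
Put $M=i+1$. For $j\leq M$ we use $b_{i+j}\leq b_M$. For $j>M$ we use
$b_{i+j}\leq M^{1-d}/\sigma_j$ and $j^{1-\alpha}=\sigma_j-\sigma_{j-1}$.
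The last sum is then at most
$$
\sigma_Mb_M^2+M^{2-2d}\sum_{j>M}
\Bigl(\frac1{\sigma_{j-1}}-\frac1{\sigma_j}\Bigr)
\leq2M^{1-d}\,b_M\,.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{res}}
Couple $S$ and $\Gamma$ so that $S(Q_{Lx,L})\leq\Gamma_x$ for all $x$,
and consider the non--decreasing sequence
$$
Y_n:=\sum_{\{x,y\}\in\Pi_n}q_{xy}\,\Gamma_x\Gamma_y\,.
$$
The products $\Gamma_x\Gamma_y$, $x\neq y$, have bounded second moments,
and two of them are independent unless the pairs share a site. Lemma
\ref{det} therefore gives
$$
\bbE[Y_n]\leq Cf_n\,,\qquad
\operatorname{Var}(Y_n)\leq C\sum_{\{x,y\}\in\Pi_n}q_{xy}
\Bigl(\sum_{z\neq x}q_{xz}+\sum_{z\neq y}q_{yz}\Bigr)\leq Cf_n\,.
$$
By Chebyshev's inequality, $\bbP(Y_n>\bbE[Y_n]+f_n)\leq C/f_n$. Let
$n_j$ be the first $n$ with $f_n\geq2^j$, so that
$2^j\leq f_{n_j}\leq2^{j+1}$. The Borel--Cantelli lemma along $(n_j)$
and the monotonicity of $Y_n$ show that, almost surely,
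\begin{equation}\label{Yn}
Y_n\leq Cf_n\qquad\text{for all large }n\,.
\end{equation}

For $u\in S$ put $\ell(u):=\|[u/L]\|$ and
$h_n(u):=(f_n-f_{\ell(u)})_+$. This function vanishes outside $S_{Ln}$.
If $[u/L]=x\neq y=[v/L]$, then
$\varphi(|u-v|)\leq C\|x-y\|^{-d-\alpha}$; for $\|x-y\|=1$ this is
because $\varphi\leq1$. Moreover, $h_n(u)=h_n(v)$ unless
$\{x,y\}\in\Pi_n$. It follows that $\cE(h_n)\leq CY_n$.

Fix $o\in S$. Since $f_n\to\infty$, we have $h_n(o)\geq f_n/2$ for large
$n$. Testing the Dirichlet principle with $h_n/h_n(o)$ and using
\eqref{Yn}, we obtain
$$
R_{Ln}(o)^{-1}\leq4f_n^{-2}\,\cE(h_n)\leq C/f_n
\qquad\text{for all large }n\,.
$$
Now $R_N(o)$ is non--decreasing in $N$, and
$f_N\leq2Lf_{\lfloor N/L\rfloor}$ for $N\geq L$. Hence
$R_N(o)\geq cf_N$ for all large $N$. The finitely many remaining values
of $N$ are covered by decreasing $c$, since testing with the indicator
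of $o$ gives $R_N(o)\geq1/w_S(o)>0$. \qed

\end{document}
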